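\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\coker}{coker}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\cG{\mathcal{G}}
\newcommand\cA{\mathcal{A}}
\newcommand\tG{\widetilde{G}}
\newcommand\FreeProd{\mathop{\mbox{\LARGE$\ast$}}}

\title{Presentations from group actions and the homotopy groups of orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Putman proved that a group $G$ acting without rotations on a simply connected complex $X$ with $2$-connected quotient is presented by its vertex stabilizers, subject to edge relations and conjugation relations. We remove both connectivity hypotheses. The group defined by this presentation always maps to $G$ with central kernel $\pi_2(W)$ and cokernel $\pi_1(W)$, where $W$ is the orbit space of the join of $X$ with $EG$. This tells us exactly when the presentation is correct, and for connected $X$ we write down the relations that are missing when it is not. These results are the bottom of a theorem that holds in all degrees: the stabilizers assemble, without any choices, into a simplicial group whose classifying space is $W$.
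\end{abstract}

\section{Introduction}

The standard ways of extracting a presentation of a group from an action on a simply connected complex, such as those of K.~Brown \cite{KBrown} and of the theory of complexes of groups \cite{BridsonHaefliger}, begin by selecting a fundamental domain. Putman \cite{Putman} found a presentation that needs no such selection. It uses all the vertex stabilizers at once, and it has been applied to Torelli groups \cite{PutmanTorelli, DayPutman}, where fundamental domains are hard to describe. In return, one must know that the complex is simply connected and that its quotient is $2$-connected.

In this paper we determine the group that Putman's presentation defines for an arbitrary action. Neither of his connectivity hypotheses turns out to be necessary, and we replace them by a condition that is necessary and sufficient. We also show that Armstrong's theorem on generators \cite{Armstrong1} and Putman's theorem on relations are the cases $n=0$ and $n=1$ of a statement about $n$-connected complexes.

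\paragraph{Statement of theorems.}
Throughout, a group $G$ acts on a simplicial complex $X$ \emph{without rotations}: an element that preserves a simplex fixes each of its vertices. Barycentric subdivision achieves this for any simplicial action. For $g \in G_v$, write $g_v$ for the corresponding element of the free product $\FreeProd_{v \in X^{(0)}} G_v$. Let $\Gamma = \Gamma(G,X)$ be the quotient of this free product by
\begin{itemize}
\item the \emph{edge relations} $g_v = g_w$, where $\{v,w\}$ is an edge and $g \in G_v \cap G_w$;
\item the \emph{conjugation relations} $g_v h_w g_v^{-1} = (ghg^{-1})_{gw}$, where $g \in G_v$ and $h \in G_w$.
\end{itemize}
Let $\psi\colon \Gamma \to G$ send $g_v$ to $g$. The main theorem of \cite{Putman} says that $\psi$ is an isomorphism if $X$ is simply connected and $X/G$ is $2$-connected.

Let $EG$ be a contractible free $G$-complex, let $BG = EG/G$, and let $X_{hG} = EG \times_G X$ be the Borel construction. The space that governs $\psi$ is the orbit space of the join,
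\[ W = (EG * X)/G. \]
Equivalently, $W$ is the double mapping cylinder of $BG \leftarrow X_{hG} \rightarrow X/G$. It is always connected.

\begin{theorem}[Main theorem]\label{thm:main}
Let $G$ act without rotations on an arbitrary simplicial complex $X$. Then $\ker\psi$ is central in $\Gamma$, and there is an exact sequence
\[ 1 \longrightarrow \pi_2(W) \longrightarrow \Gamma \stackrel{\psi}{\longrightarrow} G \longrightarrow \pi_1(W) \longrightarrow 1. \]
In particular, $\psi$ is an isomorphism if and only if $W$ is $2$-connected.
\end{theorem}

For simply connected complexes the space $W$ can be eliminated from the statement. Homology has integer coefficients throughout.

\begin{corollary}\label{cor:sc}
If $X$ is simply connected, then there is an exact sequence
\[ \pi_2(X) \longrightarrow \pi_2(X/G) \longrightarrow \Gamma \stackrel{\psi}{\longrightarrow} G \longrightarrow \pi_1(X/G) \longrightarrow 1. \]
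Hence $\psi$ is an isomorphism if and only if $X/G$ is simply connected and $\HH_2(X) \to \HH_2(X/G)$ is surjective.
\end{corollary}

\begin{remark}
Putman observes that generators of $\pi_2(X/G)$ should contribute further relations, and leaves their form as an exercise. He also mentions attaching $3$-cells to $X$ to make the quotient $2$-connected. With that device, the ``if'' part of the last sentence of Corollary \ref{cor:sc} can be deduced from his theorem. The converse and the determination of the kernel are not in \cite{Putman}.
\end{remark}

We next make the kernel explicit. Suppose that $X$ is connected, and fix a vertex $v_0$. Call an edge loop $\lambda$ at $v_0$ \emph{foldable} if its image in the graph $X^{(1)}/G$ is null-homotopic in that graph. Unless $\lambda$ is constant, its image backtracks somewhere. So $\lambda$ contains a subpath $u' - u - u''$ with $hu'' = u'$ for some $h \in G_u$. Apply $h$ to the part of the path after $u$, and delete the resulting backtrack. Repeating this, with elements $h_1 \in G_{u_1},\ldots,h_m \in G_{u_m}$, we reach the constant path at $v_0$. Then $h_0 = h_m \cdots h_1$ fixes $v_0$, and we set
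\[ w(\lambda) = (h_1)_{u_1}^{-1} \cdots (h_m)_{u_m}^{-1} (h_0)_{v_0} \in \ker\psi. \]
This is the swinging procedure of \cite{Armstrong1, Putman}, applied to a loop. Below, $Z_k$ denotes cellular $k$-cycles, and a subscript $G$ on a module denotes coinvariants.

\begin{theorem}\label{thm:fold}
Assume that $X$ is connected.
\begin{enumerate}
\item The element $w(\lambda)$ depends only on the class of $\lambda$ in $\pi_1(X^{(1)},v_0)$, and every element of $\ker\psi$ has this form.
\item If $\psi$ is surjective, then $w(\lambda) \mapsto [\lambda]$ is an isomorphism
\[ \ker\psi \cong \ker\bigl(Z_1(X)_G \to Z_1(X/G)\bigr). \]
Thus adding relations $w(\lambda_i)=1$ to the edge and conjugation relations gives a presentation of $G$ if and only if the $[\lambda_i]$ generate the group on the right.
\item If $\psi$ is surjective, then there is an exact sequence
\[ \HH_2(X/G) \stackrel{\delta}{\longrightarrow} \ker\psi \longrightarrow \HH_1(X)_G \longrightarrow \HH_1(X/G) \longrightarrow 0. \]
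The kernel of $\delta$ contains the image of $\HH_2(X)$, and equals it if $\HH_1(X)=0$.
\end{enumerate}
\end{theorem}

For connected $X$, the map $\psi$ is surjective exactly when $\pi_1(X) \to \pi_1(X/G)$ is; see \cite{Armstrong2} or the case $n=0$ of Theorem \ref{thm:higher} below. In particular, if $X$ is connected and $X/G$ is $2$-connected, then $\Gamma$ is a central extension of $G$ by $\HH_1(X)_G$. So in Putman's theorem, simple connectivity of $X$ can be weakened to connectivity together with $\HH_1(X)_G=0$, and this vanishing is necessary.

Finally we pass to higher degrees. Let $X_n$ be the set of tuples $x=(v_0,\ldots,v_n)$ of vertices that span a simplex, with repetitions allowed. Let $G_x$ be the stabilizer of such a tuple. Define $\cG_n$ to be the quotient of the free product of $G$ and the direct powers $G_x^{n+1}$, for $x \in X_n$, by the relations
\begin{align}
(g,\ldots,g)_x &= g && (g \in G_x), \label{eq:diag}\\
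k\,(g_0,\ldots,g_n)_x\,k^{-1} &= (kg_0k^{-1},\ldots,kg_nk^{-1})_{kx} && (k \in G,\ g_i \in G_x). \label{eq:conj}
\end{align}
We will see that $\cG_n \cong (\FreeProd_{x \in X_n} G_x^{n}) \rtimes G$. Let the face map $d_i$ delete, and the degeneracy map $s_i$ repeat, the $i$th entry of both $(g_0,\ldots,g_n)$ and $x$, and let these maps be the identity on $G$. They respect the relations, so we get a simplicial group $\cG$. Its \emph{Moore complex} is
\[ \cdots \stackrel{d_0}{\longrightarrow} N_2 \stackrel{d_0}{\longrightarrow} N_1 \stackrel{d_0}{\longrightarrow} N_0 = G \longrightarrow 1, \qquad N_n = \bigcap_{i=1}^n \ker d_i \subset \cG_n. \]

\begin{theorem}\label{thm:higher}
Let $G$ act without rotations on an arbitrary simplicial complex $X$.
\begin{enumerate}
\item The classifying space $B\cG$ is homotopy equivalent to $W$, compatibly with the maps from $BG$. Hence the homology of the Moore complex in degree $k$ is $\pi_{k+1}(W)$.
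\item There is an isomorphism $N_1/d_0N_2 \cong \Gamma$ that carries $d_0$ to $\psi$.
\item If $X$ is $n$-connected with $n \geq 0$, then the homology of the Moore complex is $\pi_{k+1}(X/G)$ in each degree $k<n$, and in degree $n$ it is the cokernel of $\pi_{n+1}(X) \to \pi_{n+1}(X/G)$. So the complex is exact in degrees at most $n$ if and only if $X/G$ is $n$-connected and this map is surjective.
\end{enumerate}
\end{theorem}

Exactness in degree $0$ says that the stabilizers generate $G$. Exactness in degree $1$ says that the edge and conjugation relations imply all relations among them. The higher degrees concern relations among these relations.

\paragraph{Examples.}
The first two examples can be checked by hand. The last two rely on deeper results.

\begin{example}[Rotations of a sphere]
Let $G=\Z/m$ rotate the suspension $X$ of a $3m$-gon, with $m \geq 2$. Only the two poles have nontrivial stabilizers, and the conjugation relations make these commute. Thus $\Gamma = \Z/m \times \Z/m$ and $\ker\psi \cong \Z/m$. This agrees with Corollary \ref{cor:sc}, since $X \to X/G$ is a map of $2$-spheres of degree $m$.
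\end{example}

\begin{example}[Dihedral groups]
Let the dihedral group $G$ of order $2m$, with $m \geq 2$, act on a $2m$-gon $X$ so that $X/G$ is an edge. Reflections negate $\HH_1(X)=\Z$, so Theorem \ref{thm:fold} gives $\ker\psi \cong \Z/2$. Indeed, $\Gamma$ is dihedral of order $4m$.
\end{example}

\begin{example}[Congruence subgroups]
Let $p$ be prime, let $r \geq 3$, and let $G$ be the kernel of $\SL_r(\Z) \to \SL_r(\Z/p)$. Let $X$ be the Tits building of $\Q^r$, which has dimension $r-2$ and is $(r-3)$-connected. The group $G$ is the normal closure in $\SL_r(\Z)$ of the $p$th power of an elementary matrix \cite{BLS, Mennicke}. Each conjugate of that matrix fixes a line, so $\psi$ is surjective. Miller, Patzt and Putman \cite[Theorem A]{MPP} proved that
\[ \HH_{r-2}(X)_G \longrightarrow \HH_{r-2}(X/G) \]
is always surjective, and is injective if and only if $p \leq 5$. Its target is nonzero \cite[\S 1]{MPP}, so the theorem of \cite{Putman} does not apply when $r=3$ or $r=4$.

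For $r=4$, Corollary \ref{cor:sc} shows that $\psi$ is an isomorphism for every $p$, although $X/G$ is not $2$-connected. For $r=3$, both $X$ and $X/G$ are graphs that are not simply connected. Theorem \ref{thm:fold} identifies $\ker\psi$ with the kernel of the displayed map, so $\psi$ is an isomorphism if and only if $p \in \{2,3,5\}$.
\end{example}

\begin{example}[Contractible complexes]
If $X$ is contractible, then $W \simeq X/G$, and Theorem \ref{thm:higher} expresses every homotopy group of $X/G$ in terms of stabilizers. Leary and Nucinkis \cite{LearyNucinkis} showed that every connected CW complex is homotopy equivalent to such a quotient, with $X$ a classifying space for proper actions. Applying this to $K(A,2)$ shows that every abelian group $A$ occurs as $\ker\psi$, even with $X$ contractible, the stabilizers finite and $\psi$ surjective.
\end{example}

\paragraph{Comments on proof.}
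The argument in \cite{Putman} inverts $\psi$ by following discs through a sequence of collapses. We do not use that argument or its conclusion. Instead we note that $X/G$ is obtained from $X_{hG}$ by collapsing a copy of $BG_x$ over each point. To imitate this with groups, we embed $G_x$ diagonally in the contractible simplicial group $n \mapsto G_x^{n+1}$. Because this is an embedding, Whitehead's asphericity theorem \cite{Whitehead} applies in each simplicial degree. Amalgams of simplicial groups were used to model homotopy pushouts by Kan and Thurston \cite{KanThurston} and by Mikhailov and Wu \cite{MikhailovWu}, and that idea is theirs. Carlsson \cite{Carlsson} gave a simplicial group of a similar flavor for the reduced Borel construction.

Several earlier results are close to ours. The description of $\coker\psi$ is due to Armstrong \cite{Armstrong1, Armstrong2}, and Noohi \cite{Noohi} extended it to stacks. When $X$ is a discrete orbit $G/H$, the space $W$ is the mapping cone of $BH \to BG$. In this case Theorem \ref{thm:main} is the computation of its $2$-type by Brown and Wensley \cite{BrownWensley}, which rests on the induced crossed modules of Brown and Higgins \cite{BrownHiggins}. Farjoun and Segev \cite{FarjounSegev} treat the associated central extensions by way of relative Schur multipliers. The quotient $(K \cap M)/[K,M]$ in \S\ref{sec:fold} is the one that appears in R.~Brown's formula for $\pi_2$ of a union of aspherical spaces \cite{RBrown}. Higgins and Taylor \cite{HigginsTaylor, Taylor} study $\pi_2(X/G)$ by describing the crossed complex of $X/G$ as a quotient of that of $X$.

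\paragraph{Connection with equivariant topology.}
Putman regards his presentation as a nonabelian version of a formula for $\HH_1(G)$ coming from the equivariant homology $\HH_*^G(X) = \HH_*(X_{hG})$. Our results give a converse. Once the stabilizers are known to generate $G$, equivariant homology decides the nonabelian question in every degree.

\begin{corollary}\label{cor:homological}
Let $n \geq 1$. The Moore complex of $\cG$ is exact in degrees at most $n$ if and only if $\psi$ is surjective and the natural map
\[ \HH_k^G(X) \longrightarrow \HH_k(G) \oplus \HH_k(X/G) \]
is bijective for $1 \leq k \leq n$ and surjective for $k=n+1$. For $n=1$, this characterizes the actions for which $\psi$ is an isomorphism.
\end{corollary}

\section{Simplicial preliminaries}

This section records the standard facts that we need and compares $W$ with $X/G$.

\subsection{Ordered simplices}\label{sec:ordered}

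The sets $X_n$ form a simplicial set $X_\bullet$ on which $G$ acts. There is an equivariant map $|X_\bullet| \to X$ that is affine on simplices.

\begin{lemma}\label{lem:ordered}
The map $|X_\bullet| \to X$ is a $G$-homotopy equivalence.
\end{lemma}
\begin{proof}
We first ignore the action. If $X$ is a single simplex with its faces, then $X_\bullet$ is the nerve of a category in which any two objects are uniquely isomorphic, so both spaces are contractible. Both sides respect unions and intersections of subcomplexes. Induction on the number of simplices and passage to a direct limit then show that the map is a homotopy equivalence for every $X$.

Since there are no rotations, both spaces are $G$-CW complexes, and the fixed set $X^H$ of a subgroup $H$ is the subcomplex spanned by the vertices that $H$ fixes. The map on $H$-fixed sets is $|(X^H)_\bullet| \to X^H$, which is a homotopy equivalence. The equivariant Whitehead theorem \cite[\S II.2]{tomDieck} completes the proof.
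\end{proof}

We may therefore use $X_\bullet$ in place of $X$ when forming $X_{hG}$, $X/G$ and $W$.

\subsection{Nerves and simplicial groups}\label{sec:facts}

Write $B$ for the nerve of a group or groupoid. For a simplicial group or groupoid, $B$ denotes the diagonal of the degreewise nerve. We use three facts.
\begin{enumerate}
\item[(F1)] A degreewise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals \cite[Chapter IV]{GoerssJardine}. The diagonal commutes with double mapping cylinders, so it also takes degreewise homotopy pushout squares to homotopy pushout squares.
\item[(F2)] For a connected graph of groups with injective edge homomorphisms, the associated graph of classifying spaces is aspherical (Whitehead \cite{Whitehead}; see \cite[Theorem 1B.11]{Hatcher}).
\item[(F3)] For a simplicial group $\cG$, the subgroup $d_0N_{k+1}$ is normal in $N_k$, and the homology of the Moore complex in degree $k$ is $\pi_k(\cG) \cong \pi_{k+1}(B\cG)$. See \cite[\S 17]{May} and \cite[Chapter V]{GoerssJardine}.
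\end{enumerate}
For a nonempty set $S$, let $E(S)$ be the contractible simplicial set $q \mapsto S^{q+1}$.

\subsection{Comparing $W$ with the orbit space}

\begin{lemma}\label{lem:compare}
Suppose that $X$ is $n$-connected, with $n \geq 0$. Then $\pi_k(X/G) \to \pi_k(W)$ is an isomorphism for $k \leq n$, and the sequence
\[ \pi_{n+1}(X) \longrightarrow \pi_{n+1}(X/G) \longrightarrow \pi_{n+1}(W) \longrightarrow 1 \]
is exact.
\end{lemma}
\begin{proof}
Attach free orbits of $(n+2)$-cells to $X$ along generators of $\pi_{n+1}(X)$. Then attach free orbits of higher cells to obtain a contractible $G$-complex $X'$. On a free orbit of cells, the map from the Borel construction to the quotient is a homotopy equivalence. Hence $X'/G$ is the homotopy pushout of $X'_{hG} \leftarrow X_{hG} \to X/G$. Since $X'_{hG} \to BG$ is a homotopy equivalence, we get $W \simeq X'/G$ under $X/G$.

The space $X'/G$ is obtained from $X/G$ by attaching cells of dimension at least $n+2$. This proves the claim for $k \leq n$. It also shows that $\pi_{n+1}(W)$ is the quotient of $\pi_{n+1}(X/G)$ by the smallest $\pi_1(X/G)$-invariant subgroup that contains the image of $\pi_{n+1}(X)$.

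That image is already invariant. Indeed, let $v$ be a base vertex. An edge loop $\gamma$ at the image of $v$ lifts to a path from $v$ to $gv$ for some $g \in G$. Given $\alpha \in \pi_{n+1}(X,v)$, transport $g_*\alpha \in \pi_{n+1}(X,gv)$ back to $v$ along this path. The result projects to the $\gamma$-translate of the image of $\alpha$.
\end{proof}

\section{Proof of the main theorem}

The proof has four parts. In \S\ref{sec:structure} we describe the groups $\cG_n$. In \S\ref{sec:classifying} we identify $B\cG$ with $W$, and in \S\ref{sec:bottom} we find $\Gamma$ in the Moore complex. In \S\ref{sec:conclusion} we deduce Theorems \ref{thm:main} and \ref{thm:higher} and their corollaries. The last subsection proves Theorem \ref{thm:fold}.

\subsection{The groups $\cG_n$}\label{sec:structure}

Identify $G_x^n$ with the subgroup of $G_x^{n+1}$ consisting of the tuples with $g_0=1$.

\begin{lemma}\label{lem:structure}
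Let $n \geq 0$.
\begin{enumerate}
\item We have $\cG_n = (\FreeProd_{x \in X_n} G_x^n) \rtimes G$, where $G$ acts as in \eqref{eq:conj}.
\item Let $S \subset X_n$ be a set of orbit representatives. Then $\cG_n$ is obtained from $G$ by amalgamating it with $G_x^{n+1}$ along $G_x$ for each $x \in S$, where $G_x$ is embedded diagonally in $G_x^{n+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $G_x^{n+1}$ is the semidirect product of $G_x^n$ and the diagonal. Use \eqref{eq:diag} to eliminate the diagonal generators. The relations expressing how the diagonal acts on $G_x^n$ become instances of \eqref{eq:conj}, and \eqref{eq:conj} for diagonal tuples becomes a relation of $G$. What remains is the usual presentation of the semidirect product in the first assertion.

Let $P$ be the amalgam in the second assertion. By \eqref{eq:diag} there is a homomorphism $P \to \cG_n$. To define its inverse, take $y \in X_n$ and write $y=kx$ with $x \in S$. Send
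\[ (g_0,\ldots,g_n)_y \longmapsto k\,(k^{-1}g_0k,\ldots,k^{-1}g_nk)_x\,k^{-1} \in P, \]
and send $G$ identically to $G$. Replacing $k$ by $kh$ with $h \in G_x$ does not change this element, because $h=(h,\ldots,h)_x$ in $P$. The assignment respects \eqref{eq:diag} and \eqref{eq:conj}, and the two homomorphisms are mutually inverse on generators.
\end{proof}

\subsection{The classifying space of $\cG$}\label{sec:classifying}

The orbit representatives in Lemma \ref{lem:structure} cannot in general be chosen compatibly with the face maps. We avoid this difficulty by using groupoids.

For a $G$-set $U$ and $q \geq 0$, let $\cA_q(U)$ be the following groupoid. Its objects are the elements of $U$. A morphism $x \to y$ is a tuple $(g_0,\ldots,g_q)$ with $g_ix=y$ for all $i$, and composition is coordinatewise multiplication. This is simplicial in $q$ and functorial in $U$. The groupoid $\cA_0(U)$ is the action groupoid, and it embeds diagonally in $\cA_q(U)$.

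Define $f\colon \cA_n(X_n) \to \cG_n$ on a morphism $(g_0,\ldots,g_n)\colon x \to y$ by
\[ f(g_0,\ldots,g_n) = k\,(k^{-1}g_0,\ldots,k^{-1}g_n)_x, \qquad \text{where $k \in G$ satisfies $kx=y$.} \]
By \eqref{eq:diag}, this does not depend on $k$. To see that $f$ is a functor, take a second morphism $(h_i)\colon y \to z$ and an element $l$ with $ly=z$. Then \eqref{eq:conj} gives
\[ l\,(l^{-1}h_i)_y \cdot k\,(k^{-1}g_i)_x = lk\,(k^{-1}l^{-1}h_ik)_x\,(k^{-1}g_i)_x = lk\,\bigl((lk)^{-1}h_ig_i\bigr)_x . \]
The same $k$ can be used for all faces and degeneracies of a morphism, so $f$ commutes with the simplicial operators. It sends $(k,\ldots,k)$ to $k$. We thus have a commutative square, simplicial in $n$:
\begin{equation}\label{eq:square}
\begin{CD}
B\cA_0(X_n) @>>> B\cA_n(X_n)\\
@VVV @VV{f}V\\
BG @>>> B\cG_n .
\end{CD}
\end{equation}

\begin{lemma}\label{lem:pushout}
For each $n$, the square \eqref{eq:square} is a homotopy pushout.
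\end{lemma}
\begin{proof}
Restrict both groupoids in the top row to a set $S$ of orbit representatives. The inclusions of these full subgroupoids are equivalences, so they induce homotopy equivalences of nerves. The top row becomes
\[ \coprod_{x \in S} BG_x \longrightarrow \coprod_{x \in S} B(G_x^{n+1}), \]
and $f$ restricts to the natural map $G_x^{n+1} \to \cG_n$. The homotopy pushout is therefore the graph of classifying spaces for the amalgam in Lemma \ref{lem:structure}. It is aspherical by (F2). By van Kampen's theorem and Lemma \ref{lem:structure}, its map to $B\cG_n$ is an isomorphism on $\pi_1$. That map is thus a homotopy equivalence.
\end{proof}

Let $D$ be the diagonal of $n \mapsto B\cA_n(X_n)$. Sending a string of composable morphisms to the common orbit of its objects defines a map $D \to X_\bullet/G$.

\begin{lemma}\label{lem:D}
The map $D \to X_\bullet/G$ is a weak equivalence.
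\end{lemma}
\begin{proof}
The simplicial set $D$ is the diagonal of the trisimplicial set whose $(p,q,r)$-simplices are the strings of $r$ composable morphisms in $\cA_q(X_p)$. Fix $p$ and $r$ and let $q$ vary. We get the disjoint union, over all tuples $(x_0,\ldots,x_r)$ lying in a single orbit of $X_p$, of the contractible simplicial sets
\[ \prod_{i=1}^r E\bigl(\{g \in G \mid gx_{i-1}=x_i\}\bigr). \]
By (F1), we may collapse each of these to a point. Now fix $p$ and let $r$ vary. We get the disjoint union of the contractible simplicial sets $E(O)$ over the orbits $O \in X_p/G$. A second application of (F1) finishes the proof.
\end{proof}

\begin{proposition}\label{prop:BG}
There is a homotopy equivalence $B\cG \simeq W$ under $BG$.
\end{proposition}
\begin{proof}
Take diagonals in \eqref{eq:square}. The upper left corner becomes the simplicial Borel construction $X_{hG}$, and the left-hand map becomes its projection to $BG$. By Lemma \ref{lem:pushout} and (F1), $B\cG$ is the homotopy pushout of $BG \leftarrow X_{hG} \to D$. The composite $X_{hG} \to D \to X_\bullet/G$ is the usual projection. Lemmas \ref{lem:D} and \ref{lem:ordered} therefore identify this homotopy pushout with $W$.
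\end{proof}

\subsection{The bottom of the Moore complex}\label{sec:bottom}

The formula ${}^k(g_v) = (kgk^{-1})_{kv}$ permutes the defining relations of $\Gamma$, so it defines an action of $G$ on $\Gamma$. We have
\begin{equation}\label{eq:crossed}
\psi({}^ka) = k\psi(a)k^{-1} \qquad \text{and} \qquad aba^{-1} = {}^{\psi(a)}b \qquad (k \in G,\ a,b \in \Gamma).
\end{equation}
Both identities hold on generators, the second being the conjugation relations, and so they hold in general. In other words, $\psi$ is a crossed module. The second identity shows that $\ker\psi$ is central.

For $(v,w) \in X_1$ and $g \in G_v \cap G_w$, put $[g]_{vw} = (1,g)_{(v,w)} \in \cG_1$. The map $d_1\colon \cG_1 \to \cG_0 = G$ is the projection of the semidirect product in Lemma \ref{lem:structure}. Hence $N_1$ is the free product of the groups $G_v \cap G_w$ over $(v,w) \in X_1$, with generators $[g]_{vw}$, and $d_0[g]_{vw}=g$. Define
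\[ \phi\colon N_1 \longrightarrow \Gamma, \qquad \phi([g]_{vw}) = g_v = g_w. \]
This map is $G$-equivariant and satisfies $\psi\phi=d_0$.

\begin{proposition}\label{prop:bottom}
The map $\phi$ induces an isomorphism $N_1/d_0N_2 \to \Gamma$.
\end{proposition}
\begin{proof}
\emph{Step 1: $\phi$ kills $d_0N_2$.}
Extend $\phi$ to $\Phi\colon \cG_1 = N_1 \rtimes G \to \Gamma \rtimes G$, so that
\[ \Phi\bigl((g_0,g_1)_{(v,w)}\bigr) = \bigl((g_1g_0^{-1})_v,\ g_0\bigr). \]
Define homomorphisms $\sigma,\tau\colon \Gamma \rtimes G \to G$ by $\sigma(a,k)=k$ and $\tau(a,k)=\psi(a)k$. Then $\sigma\Phi=d_1$ and $\tau\Phi=d_0$. Let $C$ be the group of pairs $(\xi,\eta)$ of elements of $\Gamma \rtimes G$ with $\tau(\xi)=\sigma(\eta)$, and define
\[ c\colon C \longrightarrow \Gamma \rtimes G, \qquad c\bigl((a,k),(b,\psi(a)k)\bigr) = (ba,k). \]
This is a homomorphism, because \eqref{eq:crossed} gives
\[ b \cdot {}^{\psi(a)k}b' \cdot a \cdot {}^ka' = ba \cdot {}^k(b'a') \qquad (a,b,a',b' \in \Gamma,\ k \in G). \]

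For $y \in \cG_2$, the identity $d_0d_2=d_1d_0$ shows that $(\Phi d_2y,\Phi d_0y) \in C$. We claim that
\begin{equation}\label{eq:compose}
\Phi d_1y = c(\Phi d_2y,\Phi d_0y).
\end{equation}
Both sides are homomorphisms in $y$, so it is enough to check generators. For $y=k \in G$, both sides are $(1,k)$. For $y=(g_0,g_1,g_2)_{(u,v,w)}$, the left side is $((g_2g_0^{-1})_u,g_0)$ and the right side is
\[ \bigl((g_2g_1^{-1})_v\,(g_1g_0^{-1})_v,\ g_0\bigr) = \bigl((g_2g_0^{-1})_v,\ g_0\bigr). \]
These agree by an edge relation. This proves \eqref{eq:compose}. If $y \in N_2$, then $d_1y=d_2y=1$, and \eqref{eq:compose} says that $\phi(d_0y)=1$.

\emph{Step 2: the inverse map.}
Let $\{v,w\}$ be an edge and let $g \in G_v \cap G_w$. The elements
\[ y = (1,1,g)_{(v,w,w)}\,(1,1,g)_{(v,v,w)}^{-1}, \qquad y' = (1,g^{-1},1)_{(v,v,w)}\,(1,g^{-1},1)_{(v,v,v)}^{-1} \]
are killed by $d_1$ and $d_2$, so they lie in $N_2$. Using $(g^{-1},1)=(1,g)(g^{-1},g^{-1})$, we find
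\[ d_0y = [g]_{ww}[g]_{vw}^{-1}, \qquad d_0y' = [g]_{vw}[g]_{vv}^{-1}. \]
Therefore
\begin{equation}\label{eq:edge}
[g]_{vv} \equiv [g]_{vw} \equiv [g]_{ww} \pmod{d_0N_2}.
\end{equation}

Next let $v$ and $w$ be arbitrary vertices, and put $a=[g]_{vv}$ and $b=[h]_{ww}$ for $g \in G_v$ and $h \in G_w$. Consider
\[ y'' = s_0(aba^{-1})\,\bigl(s_1(a)\,s_0(b)\,s_1(a)^{-1}\bigr)^{-1}. \]
Since $d_2s_0=s_0d_1$ kills $N_1$, we have $d_2y''=1$. Since $d_1s_0=d_1s_1=\mathrm{id}$, we have $d_1y''=1$. Finally, $d_0s_0=\mathrm{id}$ and $d_0s_1=s_0d_0$ give $d_0y''=aba^{-1}(gbg^{-1})^{-1}$. By \eqref{eq:conj}, this means that
\begin{equation}\label{eq:peiffer}
[g]_{vv}\,[h]_{ww}\,[g]_{vv}^{-1} \equiv [ghg^{-1}]_{gw,gw} \pmod{d_0N_2}.
\end{equation}

By \eqref{eq:edge} and \eqref{eq:peiffer}, the assignment $g_v \mapsto [g]_{vv}$ defines a homomorphism $\Gamma \to N_1/d_0N_2$. It is surjective by \eqref{eq:edge}, and following it by the map from Step 1 gives the identity of $\Gamma$. The two maps are thus mutually inverse.
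\end{proof}

\subsection{Conclusion of the proof}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
The first assertion follows from Proposition \ref{prop:BG} and (F3). The second is Proposition \ref{prop:bottom}. The third follows from the first and Lemma \ref{lem:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:bottom}, the homology of the Moore complex is $\coker\psi$ in degree $0$ and $\ker\psi$ in degree $1$. By Theorem \ref{thm:higher}, these groups are $\pi_1(W)$ and $\pi_2(W)$, and the map $G \to \pi_1(W)$ is induced by $BG \to W$. The kernel is central by \eqref{eq:crossed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sc}]
The exact sequence comes from Theorem \ref{thm:main} and Lemma \ref{lem:compare} with $n=1$. When $X$ and $X/G$ are both simply connected, the Hurewicz theorem identifies $\pi_2(X) \to \pi_2(X/G)$ with the map on $\HH_2$.
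\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:homological}]
By Theorem \ref{thm:higher}, exactness in degrees at most $n$ means that $W$ is $(n+1)$-connected. By the Hurewicz theorem, this holds if and only if $\psi$ is surjective and $\HH_k(W)=0$ for $1 \leq k \leq n+1$. Now use the Mayer--Vietoris sequence
\[ \cdots \to \HH_k^G(X) \to \HH_k(G) \oplus \HH_k(X/G) \to \HH_k(W) \to \HH_{k-1}^G(X) \to \cdots, \]
in which the first map is injective for $k=0$ because $\HH_0^G(X)=\HH_0(X/G)$.
\end{proof}

\subsection{The missing relations}\label{sec:fold}

We now prove Theorem \ref{thm:fold}. Assume that $X$ is connected, and put $Y=X^{(1)}/G$. Let $T$ be the universal cover of $X^{(1)}$, with a vertex $\tilde v_0$ over $v_0$. Let $\tG$ be the group of pairs consisting of an element of $G$ and a lift of its action to $T$. There is an extension
\[ 1 \longrightarrow K \longrightarrow \tG \longrightarrow G \longrightarrow 1, \qquad K=\pi_1(X^{(1)},v_0). \]
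The group $\tG$ acts without rotations on the tree $T$, with quotient $Y$. The stabilizer of a vertex or edge of $T$ maps isomorphically onto the stabilizer of its image in $X$. Let $M$ be the normal subgroup of $\tG$ generated by the vertex stabilizers.

\begin{lemma}\label{lem:KM}
We have $\Gamma \cong M/[K,M]$ and $\ker\psi \cong (K \cap M)/[K,M]$. Moreover, $K \cap M$ is the kernel of $\pi_1(X^{(1)}) \to \pi_1(Y)$.
\end{lemma}
\begin{proof}
Apply Corollary \ref{cor:sc} to the action of $\tG$ on $T$. Since $\pi_2(Y)=0$, it gives isomorphisms $\Gamma(\tG,T) \cong M$ and $\tG/M \cong \pi_1(Y)$. The first is $\tG$-equivariant. The second is induced by $T_{h\tG} \to Y$, so it sends $\tilde g$ to the projection of a path from $\tilde v_0$ to $\tilde g\tilde v_0$. On $K$ it is therefore the map induced by $X^{(1)} \to Y$, which proves the last assertion.

The group $K$ permutes the lifts of each vertex $v$ of $X$ simply transitively. Imposing the relations ${}^ka=a$ on $\Gamma(\tG,T)$, for $k \in K$, thus identifies the stabilizers of these lifts with a single copy of $G_v$. The edge and conjugation relations for $T$ then become exactly those for $X$. Hence $\Gamma \cong M/[K,M]$, with $\psi$ induced by $\tG \to G$. The description of the kernel follows.
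\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fold}]
\emph{Part 1.} By Lemma \ref{lem:KM}, a loop $\lambda$ is foldable exactly when its class $k \in K$ lies in $M$. Lift such a loop to a path in $T$ from $\tilde v_0$ to $k\tilde v_0$. Each folding step lifts to $T$, using the unique lift $\tilde h_i$ of $h_i$ that fixes the relevant vertex of the lifted path. At the end the lifted path is constant. So $\tilde h_0=\tilde h_m \cdots \tilde h_1k$ fixes $\tilde v_0$, and it maps to $h_0 \in G$. Thus
\[ k=\tilde h_1^{-1}\cdots\tilde h_m^{-1}\tilde h_0, \]
which shows that $w(\lambda)$ is the image of $k$ in $(K \cap M)/[K,M] \cong \ker\psi$.

\emph{Part 2.} If $\psi$ is surjective, then $\tG=KM$, so $K$ maps onto $\pi_1(Y)$. Lemma \ref{lem:KM} gives an extension
\[ 1 \longrightarrow \ker\psi \longrightarrow K/[K,M] \longrightarrow \pi_1(Y) \longrightarrow 1. \]
It is central because $[K,K \cap M] \subset [K,M]$. Since $\pi_1(Y)$ is free, the middle group is the direct product of the outer ones, and the sequence stays exact after abelianizing. As $\tG=KM$, the abelianization of the middle group is
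\[ K/[K,\tG]=\HH_1(X^{(1)})_G=Z_1(X)_G. \]
The abelianization of $\pi_1(Y)$ is $Z_1(X/G)$. We obtain an exact sequence
\[ 0 \longrightarrow \ker\psi \longrightarrow Z_1(X)_G \stackrel{\beta}{\longrightarrow} Z_1(X/G) \longrightarrow 0 \]
in which $w(\lambda)$ maps to $[\lambda]$. Since $\ker\psi$ is central, a subset generates it normally if and only if it generates it as a group. This gives the statement about presentations.

\emph{Part 3.} There are no rotations, so the cellular chains satisfy $C_*(X/G)=C_*(X)_G$. The boundary map of $X/G$ therefore factors as
\[ C_2(X/G) \stackrel{\alpha}{\longrightarrow} Z_1(X)_G \stackrel{\beta}{\longrightarrow} Z_1(X/G). \]
Taking coinvariants is right exact, so $\coker\alpha=\HH_1(X)_G$. The kernel--cokernel sequence of the composite $\beta\alpha$ now reads
\[ 0 \to \ker\alpha \to Z_2(X/G) \to \ker\psi \to \HH_1(X)_G \to \HH_1(X/G) \to 0. \]
The group $\ker\alpha$ contains the image of $Z_2(X)$, and that image contains all the $2$-boundaries of $X/G$. So $Z_2(X/G) \to \ker\psi$ induces a map $\delta$ on $\HH_2(X/G)$ that kills the image of $\HH_2(X)$, and we get the asserted exact sequence. If $\HH_1(X)=0$, then $Z_2(X) \to C_2(X) \to Z_1(X) \to 0$ is exact. Taking coinvariants shows that $\ker\alpha$ equals the image of $Z_2(X)$.
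\end{proof}

\begin{remark}
The proof shows how to compute $\delta$. Lift a $2$-cycle of $X/G$ to a $2$-chain of $X$, and take the class of its boundary in $Z_1(X)_G$. Suppose that $X/G$ is the simplicial complex of orbits of simplices, and that the cycle is carried by a based simplicial map from a triangulated $2$-sphere. Cut the sphere along a maximal tree in its $1$-skeleton. The resulting disc is a tree of triangles, so it lifts to $X$ one triangle at a time. Its boundary is a foldable loop $\lambda$, and $\delta$ sends the sphere to $w(\lambda)$.

Consequently, when $X$ and $X/G$ are simply connected, $G$ is presented by the edge relations, the conjugation relations, and one relation $w(\lambda)=1$ for each sphere in a generating set of the cokernel of $\HH_2(X) \to \HH_2(X/G)$. No family of spheres that fails to generate this cokernel will do.
\end{remark}

\end{document}
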